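\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Higher order approximation by analytic maps]{Approximation of maps and their higher derivatives by analytic maps on Hilbert space and related Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space with an unconditional basis and a separating polynomial, for instance $\ell_2$. Every real $C^2$ function on an open subset of $X$ can be approximated by analytic functions in the $C^2$ fine topology. For every $k\geq2$, a Banach-valued $C^k$ map admits $C^k$ fine analytic approximation if its $k$-th derivative locally has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\log^{k-2}(1/t)\,dt/t<\infty$. On the other hand, there is a Banach-valued counterexample on $\ell_2$ whenever $\int_0^1\omega(t)\,dt/t=\infty$. Thus Whitney's approximation theorem fails for Banach-valued maps on Hilbert space in every order $k\geq 2$, and in order two the exact condition on the modulus is Dini's.
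\end{abstract}
\maketitle

\section{Introduction}

Let $X,Y$ be real Banach spaces and $U\subset X$ an open set. A map $f\in C^k(U,Y)$ admits \emph{$C^k$ fine analytic approximation} if for every continuous $\eps:U\to(0,\infty)$ there is a real analytic $g:U\to Y$ with
\[
\|D^jg(x)-D^jf(x)\|<\eps(x)\qquad(x\in U,\ 0\leq j\leq k).
\]
In finite dimensions every $C^k$ map has this property, by Whitney's theorem \cite{W}. Kurzweil \cite{K} proved the case $k=0$ for separable $X$ with a \emph{separating polynomial}, that is, a polynomial which vanishes at $0$ and is bounded away from zero on the unit sphere.

\medskip

First derivatives are now well understood. Moulis \cite{M} obtained $C^1$ fine approximation by $C^\infty$ maps on $c_0$ and $\ell_{2n}$, and her theorem was extended in \cite{AFGJL} and \cite{HJ}. The first analytic result is due to Azagra, Fry and Keener \cite{AFK1}. On a separable space with a separating polynomial they approximate $f$ and $f'$ uniformly, provided that $f$ is real-valued, bounded and Lipschitz and $f'$ is uniformly continuous. In \cite{AFK2} they ask whether Whitney's theorem holds on such spaces for every $k$. Wang \cite[Theorems 1.3 and 1.5]{Wa} recently gave a positive answer for $k=1$, for real functions on separable $X$, and for arbitrary $Y$ when $X$ has an unconditional finite-dimensional decomposition.

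\medskip

For $k\geq2$ much less was known, even with $C^\infty$ approximants. The best result we are aware of is still \cite[Theorem 2]{M}: on a separable Hilbert space, maps of class $C^{2k-1}$ can be approximated by $C^\infty$ maps in the $C^k$ fine topology. Heble \cite{He} approximates $C^k$ maps by maps which are $C^\infty$ on a dense open set. One difficulty is that there is no uniform smoothing procedure of second order. Nemirovskii and Semenov \cite{NS} found a function on the ball of $\ell_2$ which has a Lipschitz derivative but is not a uniform limit of functions with uniformly continuous second derivative. We prove the following three theorems.

\begin{theorem}\label{A}
Let $X$ be a Banach space with an unconditional basis and a separating polynomial, and let $U\subset X$ be open. Then every $f\in C^2(U,\R)$ admits $C^2$ fine analytic approximation. If $X=\ell_p$ with $p$ even and $2\leq k\leq p$, then every $f\in C^k(U,\R)$ admits $C^k$ fine analytic approximation.
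\end{theorem}

The hypotheses on $X$ hold for $\ell_p$ and $L_p[0,1]$ with $p$ even. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. A map $h$ \emph{has modulus} $\omega$ if $\|h(x)-h(x')\|\leq\omega(\|x-x'\|)$.

\begin{theorem}\label{B}
Let $X$ and $U$ be as in Theorem \ref{A}, let $Y$ be any Banach space, $k\geq2$, and $f\in C^k(U,Y)$. Suppose that near each point $D^kf$ has a modulus $\omega$, which may depend on the point, with
\begin{equation}\label{dini}
\int_0^1\omega(t)\Big(\log\frac1t\Big)^{k-2}\,\frac{dt}{t}<\infty .
\end{equation}
Then $f$ admits $C^k$ fine analytic approximation.
\end{theorem}

In particular, the $2k-1$ derivatives in Moulis' theorem can be reduced to $k+\alpha$ for any $\alpha>0$, and the approximants can be taken analytic. Some condition on $\omega$ is necessary.

\begin{theorem}\label{C}
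Let $k\geq2$, let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$, and let $V$ be the open unit ball of $\ell_2$. There are a separable Banach space $Y$, a map $f\in C^k(V,Y)$ such that $D^kf$ has modulus $\omega$, and $\eps>0$, such that no $g\in C^{k+1}(V,Y)$ satisfies $\|D^jg-D^jf\|\leq\eps$ on $V$ for all $j\leq k$.
\end{theorem}

So the question of \cite{AFK2} has a negative answer for Banach-valued maps in every order $k\geq2$, and Theorem \ref{B} is sharp for $k=2$. For $k\geq3$ we do not know whether the logarithm in \eqref{dini} is needed, nor whether all \emph{real-valued} $C^k$ functions on $\ell_2$ can be approximated. Our proofs also use the unconditional basis, which the first order results for real functions do not require.

\medskip

The passage to analytic maps in Section 2.1 combines the methods of Whitney and Kurzweil. The maps $\Psi$ of Section 2.2, and the localization by Taylor polynomials, go back to Moulis; see also \cite{AFGJL} and \cite{Wa}. The new point in Theorem \ref{A} is a delay, adapted to $f$, in the definition of $\Psi$. Theorem \ref{B} uses a Taylor formula in which each derivative is replaced by a sum of finite differences over all dyadic scales. For Theorem \ref{C} we show that an approximant of the evaluation map which is rough near one point must be much rougher near a second point close by.

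\medskip

\noindent Derivatives are Fr\'echet derivatives and polynomials are continuous. We write
\[
\|F\|_{k,W}=\max_{0\leq j\leq k}\ \sup_{x\in W}\|D^jF(x)\|.
\]
The integer $k\geq 2$ is fixed, and \emph{approximable} means admitting $C^k$ fine analytic approximation. Complexifications of spaces and polynomials carry a tilde. Every modulus satisfies $\omega(\lambda t)\leq\max\{1,\lambda\}\,\omega(t)$. We fix $\chi\in C^\infty(\R,[0,1])$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$.

\section{Main Results}

\subsection{The functions $\varphi_n$}

In Sections 2.1--2.4, $X$ is as in Theorem \ref{A}. We renorm $X$ so that its basis is $1$-unconditional, denote the basis projections by $P_n$, with $P_0=0$, and put $Q_n=I-P_n$. There is a homogeneous polynomial $q$, of some even degree $d$, with $q(x)\geq\|x\|^d$ (see \cite[Lemma 1]{AFK2}). The function $\chi\circ q$ has bounded support and bounded derivatives of all orders.

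For a bounded open $W\subset X$, let $\cP(W)$ be the class of $\|\cdot\|_{k,W}$-limits of polynomials, with values in any Banach space. It is stable under sums and continuous multilinear products. If $u\in\cP(W)$ takes values in a finite-dimensional space $E$ and $h\in C^k(E,Y)$, then $h\circ u\in\cP(W)$, because $h$ is a $C^k$ limit of polynomials on bounded sets. We call a map \emph{tame} if each point of its domain has a neighbourhood $W$ on which the map belongs to $\cP(W)$. Analytic maps are tame.

\begin{lemma}\label{crit}
Let $F\in C^k(U,Y)$. Suppose that for every $a\in U$ and $\eps_a>0$ there is an open neighbourhood $W\subset U$ of $a$ such that, for every $\eta>0$, some tame $G:W\to Y$ satisfies
\[
\|G-F\|_{k-1,W}\leq\eta,\qquad \sup_W\|D^k(G-F)\|\leq\eps_a .
\]
Then $F$ is approximable.
\end{lemma}

In particular, $F$ is approximable if each point has a neighbourhood $W$ on which $F$ is a $\|\cdot\|_{k,W}$-limit of tame maps. Conversely, approximable maps are such limits.

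\medskip

\noindent\textbf{Proof.} Let $\eps:U\to(0,\infty)$ be continuous. For each $a$ take $\eps_a=\eps(a)/5$, and shrink the corresponding $W$ so that $\eps>4\eps_a$ on it. By the Lindel\"of property there are polynomials $q_n(x)=q((x-a_n)/s_n)$ such that the sets $\{q_n<1\}$ cover $U$ and $\{q_n<4\}$ lies in the neighbourhood attached to $a_n$. The functions
\begin{equation}\label{pu}
\psi_n=\chi(q_n)\prod_{j<n}(1-\chi(q_j))
\end{equation}
form a locally finite partition of unity on $U$, and each has bounded derivatives. By Leibniz' rule we can choose tame $G_n$ on $\{q_n<4\}$ with
\[
\|D^j(\psi_n(G_n-F))\|\leq\eps_{a_n}(\psi_n+2^{-n})\qquad(j\leq k).
\]
Then $G=\sum\psi_nG_n$ is tame and $\|D^j(G-F)\|\leq\eps/2$ for $j\leq k$.

It remains to approximate $G$. Choose new polynomials $q_n$ of the same form, such that the sets $\{q_n<1\}$ cover $U$, and each $\{q_n<4\}$ is a subset of $U$ on which $\inf\eps>0$ and $G$ belongs to $\cP$. The bounded open sets
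\[
U_n=\bigcup_{j\leq n}\{q_j<2-1/n\}
\]
increase to $U$. With $\psi_j$ as in \eqref{pu} we have $G=\sum_{j\leq n}\psi_jG$ on $U_n$, so $G\in\cP(U_n)$.

For $n\geq2$ let $M_n\geq2$ bound $q_1,\dots,q_n$ on $U_{n+1}$. Take $\beta_n\in C_c^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,2-\frac1{n-1}]$ and to $1$ near $[2-\frac1n,M_n]$. Put $h_n(t)=\prod_{j\leq n}\beta_n(t_j)$ and $\chi_n=h_n(q_1,\dots,q_n)$. Then $\chi_n=0$ on $U_{n-1}$, and $\chi_n=1$ near each point of $U_{n+1}\setminus U_n$. Fix $c_j>0$ and $\eta_n>0$ with
\[
\sum_jc_j\sup_{\|z\|\leq j}|\widetilde q_j(z)|^2<\infty,\qquad
2^k(1+\|\chi_{n+1}\|_{k,X})\,\eta_n<2^{-n-1}\inf_{U_{n+1}}\eps .
\]
Define entire functions on $\widetilde X$ by
\[
\varphi_n(z)=N_n\int_{\R^n}h_n(t)\exp\Big(-\kappa_n\sum_{j\leq n}c_j(\widetilde q_j(z)-t_j)^2\Big)\,dt,
\]
where $N_n=(\kappa_n/\pi)^{n/2}(c_1\cdots c_n)^{1/2}$. As $\kappa_n\to\infty$ we have $\|\varphi_n-\chi_n\|_{k,U_{n+1}}\to0$.

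Let $g_1$ be a polynomial such that $d_1=G-g_1$ has $\|d_1\|_{k,U_2}\leq\eta_1$. Given $g_{n-1}$, choose first a polynomial $R_n$ close to $G-g_{n-1}\in\cP(U_{n+1})$, and then $\kappa_n$ large, so that $d_n=\chi_n(G-g_{n-1})-\varphi_nR_n$ has $\|d_n\|_{k,U_{n+1}}\leq\eta_n$ and
\begin{equation}\label{kappa}
N_n\|h_n\|_{L_1}e^{-\kappa_n/n}\sup_{\|z\|\leq n}\|\widetilde R_n(z)\|\leq2^{-n}.
\end{equation}
Put $g_n=g_{n-1}+\varphi_nR_n$, so that $G-g_n=(1-\chi_n)(G-g_{n-1})+d_n$.

Let $x\in U$ and choose $i$ with $q_i(x)<1$. The series $\sum_jc_j(\operatorname{Im}\widetilde q_j)^2$ is continuous on $\widetilde X$ and vanishes on $X$. Hence on a bounded complex neighbourhood of $x$ it is less than $c_i/8$, and also $\operatorname{Re}\widetilde q_i<1$. For large $n$ we have $t_i\geq3/2$ on the support of $h_n$, and so on this neighbourhood
\[
\operatorname{Re}\sum_{j\leq n}c_j(\widetilde q_j(z)-t_j)^2\geq\frac{c_i}4-\frac{c_i}8\geq\frac1n .
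\]
By \eqref{kappa}, $\sum\varphi_n\widetilde R_n$ converges uniformly there. Thus $g=\lim g_n$ is analytic on $U$.

Finally, let $n\geq1$ be least with $x\in U_{n+1}$. Near $x$ we have $G-g_n=d_n$, and $\chi_m=0$ for all $m\geq n+2$. Therefore
\[
G-g=(1-\chi_{n+1})d_n+\sum_{m>n}d_m
\]
near $x$, and $\|D^j(G-g)(x)\|<\eps(x)/2$ for $j\leq k$. $\square$

\subsection{The maps $\Psi$}

Let $0<\delta\leq1$. A smooth map $u$ is \emph{$(K,\delta)$-regular} if $\|D^ju\|\leq K\delta^{1-j}$ for $1\leq j\leq k$. For such $u$ and any $C^k$ map $R$, the chain rule gives
\begin{equation}\label{chain}
\max_{j\leq k}\delta^{j-k}\|D^j(R\circ u)(x)\|\leq C(K,k)\max_{j\leq k}\delta^{j-k}\|D^jR(u(x))\|.
\end{equation}
Given integers $0=n_0<n_1<\cdots$, put $\gamma_s(x)=\chi(3q(Q_{n_s}x/\delta))$ and $\Delta_s=P_{n_{s+2}}-P_{n_{s+1}}$, and define
\[
\Psi(x)=x-\sum_{s\geq0}\gamma_s(x)\Delta_sx .
\]

\begin{lemma}\label{psi}
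The map $\Psi$ is tame, has locally finite-dimensional range, and satisfies $\|x-\Psi(x)\|\leq\delta$. It is $(K,\delta)$-regular with $K$ depending only on $X$ and $k$. If $s$ is least with $\|Q_{n_s}x\|\leq\delta$, then $P_{n_{s+1}}\Psi=P_{n_{s+1}}$ near $x$.
\end{lemma}

\noindent\textbf{Proof.} Since $\|Q_nz\|\leq\|Q_nx\|+\|z-x\|$, all but finitely many $\gamma_t$ equal $1$ on a fixed neighbourhood of $x$. So $\Psi=P_{n_1}+\sum_t(1-\gamma_t)\Delta_t$ is locally a finite sum, which gives the first two assertions.

For $t<s$ we have $\gamma_t=0$ near $x$. Hence $z-\Psi(z)=\sum_{t\geq s}\gamma_t(z)\Delta_tz$ near $x$. This gives the last assertion and, by unconditionality, $\|x-\Psi(x)\|\leq\|Q_{n_s}x\|\leq\delta$. The $j$-th derivative of this sum at $x$, applied to unit vectors $h_1,\dots,h_j$, is
\[
\sum_{t\geq s}D^j\gamma_t(x)(h_1,\dots,h_j)\Delta_tx+\sum_{i=1}^j\sum_{t\geq s}D^{j-1}\gamma_t(x)\big((h_l)_{l\neq i}\big)\Delta_th_i .
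\]
As $\|D^j\gamma_t\|\leq C\delta^{-j}$, its norm is at most $C\delta^{-j}\|Q_{n_s}x\|+Cj\delta^{1-j}$. $\square$

\medskip

We next localize the problem. Consider the following property of a $C^k$ map $f:X\to Y$, where $C_0$ depends only on $X$ and $k$:
\begin{equation}\label{star}
\begin{gathered}
\text{for every $\eta>0$ there is an approximable $G:X\to Y$ with}\\
\|G-f\|_{k-1,X}\leq\eta,\qquad\sup\|D^k(G-f)\|\leq C_0\sup\|D^kf\|+\eta .
\end{gathered}
\end{equation}
To prove Theorems \ref{A} and \ref{B} it suffices to establish \eqref{star} when $f$ has bounded support and $\|f\|_{k,X}<\infty$. For Theorem \ref{B} we may also assume that $D^kf$ has a global modulus satisfying \eqref{dini}.

Indeed, let $f$ be as in one of these theorems, let $T$ be its Taylor polynomial of degree $k$ at $a\in U$, and for small $r$ put
\[
f_r(x)=\chi\big(q((x-a)/r)\big)\,(f(x)-T(x)),
\]
extended by zero. Then $f=T+f_r$ near $a$. On the support of $f_r$ we have $\|D^j(f-T)\|=o(r^{k-j})$, so $\sup\|D^kf_r\|\to0$ as $r\to0$. If $D^kf$ has modulus $\omega$ near $a$, then $D^kf_r$ has modulus $C_r\omega$ on $X$. Thus \eqref{star} for $f_r$ gives the hypothesis of Lemma \ref{crit} for $f$.

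\subsection{The approximating function $f\circ\Psi$}

Here we prove Theorem \ref{A}. In both of its cases, every continuous $j$-linear form $A$ on $X$ with $1\leq j<k$ satisfies
\begin{equation}\label{compact}
\|A-A\circ(P_n,\dots,P_n)\|\to0 .
\end{equation}
For $j=1$ this says that the basis is shrinking. That is so because $X$ has a Fr\'echet smooth bump function, hence contains no copy of $\ell_1$; see \cite[Chapter II]{DGZ} and \cite[Theorem 1.c.9]{LT}.

For $\ell_p$ and $j<p$, \eqref{compact} is classical (cf.\ \cite{P}), and we recall the argument. The form $A-A\circ(Q_m,\dots,Q_m)$ is a finite sum of products of coordinate functionals and forms of lower degree. By induction it is therefore enough to show that $\|A\circ(Q_m,\dots,Q_m)\|\to0$. Otherwise there are unit vectors $h^i_1,\dots,h^i_j$, supported in disjoint blocks for different $i$, with $A(h_1^i,\dots,h_j^i)\geq c>0$. Independently for each $i\leq N$, choose signs $\epsilon^i_1,\dots,\epsilon^i_j$ uniformly among those with product $1$. Averaging $A(\sum_i\epsilon_1^ih_1^i,\dots,\sum_i\epsilon_j^ih_j^i)$ gives $cN\leq\|A\|N^{j/p}$, which is false for large $N$.

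\medskip

Now let $f:X\to\R$ be a nonzero $C^k$ function with bounded support and $M=\sup\|D^kf\|<\infty$, and let $0<\delta\leq1$. The sets $D^jf(P_nX)$ are relatively compact, so \eqref{compact} holds uniformly on each of them. We can thus choose $n_1<n_2<\cdots$ successively so that
\begin{equation}\label{delay}
\|D^jf(a)-D^jf(a)\circ(P_{n_{s+1}},\dots,P_{n_{s+1}})\|\leq M\delta^{k-j}
\end{equation}
for all $a\in P_{n_s}X$ and $1\leq j<k$. Let $\Psi$ be the corresponding map. Then $f\circ\Psi$ is tame, hence approximable.

Fix $x$, let $s$ be least with $\|Q_{n_s}x\|\leq\delta$, and put $a=P_{n_s}x$ and $P=P_{n_{s+1}}$. Define
\[
T(z)=\sum_{j<k}\frac1{j!}D^jf(a)\big(P(z-a),\dots,P(z-a)\big),\qquad R=f-T .
\]
By Lemma \ref{psi}, $T\circ\Psi=T$ near $x$, so that $f\circ\Psi-f=R\circ\Psi-R$ there. We have $\|D^kR\|\leq M$ everywhere, and $\|D^jR(a)\|\leq M\delta^{k-j}$ for $j<k$ by \eqref{delay}. Hence $\|D^jR\|\leq CM\delta^{k-j}$ on the closed ball of radius $2\delta$ about $a$. This ball contains $x$ and $\Psi(x)$, so \eqref{chain} gives
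\[
\|D^j(f\circ\Psi-f)(x)\|\leq C_0M\delta^{k-j}\qquad(0\leq j\leq k).
\]
For small $\delta$ this is \eqref{star}, and Theorem \ref{A} is proved. $\square$

\subsection{The maps $S_m^j$}

Here we prove Theorem \ref{B}. Fix $\omega$ satisfying \eqref{dini}, and let $\mathcal H$ be the class of $f\in C^k(X,Y)$ such that $\|f\|_{k,X}<\infty$ and $D^kf$ has modulus $\omega$. With $\delta_l=2^{-l}$, condition \eqref{dini} says that
\[
t_N:=\sum_{l\geq N}(l+1)^{k-2}\omega(\delta_l)\longrightarrow0 .
\]
Let $\Psi_l$ be the map of Lemma \ref{psi} for $\delta=\delta_l$ and $n_s=s$. Put $r_l=I-\Psi_l$ and $v_l=r_l-r_{l+1}$. Let $\mathcal B$ be the additive group generated by the $\Psi_l$. It contains the $v_l$. Each $b\in\mathcal B$ is tame, has locally finite-dimensional range, and is $(K,1)$-regular for some $K$.

We use finite formal sums $\mu=\sum a_i[u_i]$, where $a_i\in\R$ and the $u_i:X\to X$ are smooth. They are multiplied by the commutative rule $[u][v]=[u+v]$, and we write $\mu f=\sum a_i\,f\circ u_i$. Fix numbers $\lambda_0,\dots,\lambda_k$ with $\sum\lambda_ip(i)=p'(0)$ for all real polynomials $p$ of degree at most $k$, and set
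\[
\partial(u)=\sum_{i=0}^k\lambda_i[iu].
\]
For a polynomial $T:X\to Y$ of degree at most $k$ we then have
\begin{equation}\label{exact}
\big(\partial(u_1)\cdots\partial(u_j)[b]\,T\big)(x)=D^jT(b(x))\big(u_1(x),\dots,u_j(x)\big).
\end{equation}
For $N\geq m$ define
\[
L_{m,N}=\sum_{m\leq l<N}\partial(v_l)+\partial(r_N).
\]

\begin{lemma}\label{conv}
Let $f\in\mathcal H$, $0\leq j<k$, and let $b$ be $(K,\delta_m)$-regular. Then $S_m^j(b,f)=\lim_NL_{m,N}^j[b]f$ exists and
\[
\|S_m^j(b,f)-L_{m,N}^j[b]f\|_{k,X}\leq Ct_N\qquad(N\geq m),
\]
where $C$ depends only on $K$, $X$ and $k$.
\end{lemma}

\noindent\textbf{Proof.} We may assume $j\geq1$. Put
\[
E_N=L_{m,N}-L_{m,N+1}=\partial(r_N)-\partial(v_N)-\partial(r_{N+1}).
\]
Let $u$ be $(K',\delta_N)$-regular. By \eqref{exact}, $E_N[u]$ annihilates polynomials of degree at most $k$. To estimate $E_N[u]f$ and its derivatives at $x$, we may therefore subtract from $f$ its Taylor polynomial of degree $k$ at $u(x)$. At distance at most $2k\delta_N$ from $u(x)$, the $i$-th derivative of the remainder is bounded by $C\delta_N^{k-i}\omega(\delta_N)$. So \eqref{chain} gives $\|E_N[u]f\|_{k,X}\leq C(K')\omega(\delta_N)$. Now
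\[
(L_{m,N}^j-L_{m,N+1}^j)[b]=E_N\sum_{i<j}L_{m,N}^iL_{m,N+1}^{j-1-i}[b].
\]
The sum on the right is a combination of symbols $[u]$, with coefficients of total absolute value at most $C(N+1)^{j-1}$. Each $u$ is $b$ plus at most $j-1$ bounded multiples of maps $v_l$ $(l\leq N)$, $r_N$, $r_{N+1}$. So $u$ is $(K',\delta_N)$-regular with $K'$ depending only on $K,X,k$. Since $j-1\leq k-2$, summation over $N$ finishes the proof. $\square$

\begin{lemma}\label{ind}
For $f\in\mathcal H$, $b\in\mathcal B$, $m\geq0$ and $0\leq j<k$, the map $S_m^j(b,f)$ is approximable.
\end{lemma}

\noindent\textbf{Proof.} We use induction on $j$. For $j=0$ the map is $f\circ b$, which is tame. Let $j\geq1$, and let $W$ be an open set which $b$ maps into a finite-dimensional subspace $E$. By Lemma \ref{crit} it suffices to show that $S^j_m(b,f)$ is a $\|\cdot\|_{k,W}$-limit of tame maps.

Convolving $f$ with smooth, compactly supported probability densities on $E$, we obtain $f_n\in\mathcal H$ with $\|f_n-f\|_{k,X}\to0$. For fixed $N$ we have $L^j_{m,N}[b]f_n\to L^j_{m,N}[b]f$ in the same norm. Since Lemma \ref{conv} is uniform on $\mathcal H$, also $S^j_m(b,f_n)\to S^j_m(b,f)$. We may thus assume that $f$ is such a convolution. Then every iterated derivative of $f$ along $E$ is a multiple of a member of $\mathcal H$, and the maps $D^if|_E$, $i\leq k$, are $C^\infty$.

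For $N\geq M\geq m$ we have $L_{m,N}=\sum_{m\leq l<M}\partial(v_l)+L_{M,N}$. By the binomial formula, $S_m^j(b,f)-S_M^j(b,f)$ is a finite linear combination of maps $S_M^i(b',f)$ with $i<j$ and $b'\in\mathcal B$. It is approximable by the inductive hypothesis. The map
\[
T_M(x)=D^jf(b(x))\big(r_M(x),\dots,r_M(x)\big)
\]
is tame on $W$. So it remains to show that $\|S_M^j(b,f)-T_M\|_{k,W}\to0$ as $M\to\infty$.

In what follows the constants may depend on $f$, $b$ and $E$, but not on $M$. By Lemma \ref{conv}, $S^j_M(b,f)$ is within $Ct_M$ of $\partial(r_M)^j[b]f$. On $E\times X$ put
\[
R(z,w)=f(z+w)-\sum_{i\leq k}\frac1{i!}D^if(z)(w,\dots,w).
\]
By \eqref{exact}, $\partial(r_M)^j[b]f-T_M$ is, on $W$, a linear combination with fixed coefficients of the maps $R(b,nr_M)$, $0\leq n\leq jk$. A derivative of $R$ in $z$ is the same Taylor remainder for the corresponding derivative of $f$ along $E$. Hence
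\[
\|D_z^{a}D_w^{c}R(z,w)\|\leq C\|w\|^{k-c}\omega(\|w\|)\qquad(a+c\leq k).
\]
Since $\|r_M\|\leq\delta_M$, \eqref{chain} gives $\|R(b,nr_M)\|_{k,W}\leq C\omega(\delta_M)\to0$. $\square$

\medskip

For $f\in\mathcal H$ we now define
\[
G_m=\sum_{j<k}\frac1{j!}S_m^j(\Psi_m,f),\qquad
\mu_m=\Big(\sum_{j<k}\frac{\partial(r_m)^j}{j!}-[r_m]\Big)[\Psi_m].
\]
The map $G_m$ is approximable by Lemma \ref{ind}. As $[r_m][\Psi_m]f=f$, Lemma \ref{conv} with $N=m$ gives $\|G_m-f-\mu_mf\|_{k,X}\leq Ct_m$. By \eqref{exact}, $\mu_m$ annihilates polynomials of degree less than $k$. Subtracting from $f$ its Taylor polynomial of degree $k-1$ at $\Psi_m(x)$ and using \eqref{chain}, we obtain
\[
\|D^i(\mu_mf)(x)\|\leq C_0\,\delta_m^{k-i}\sup\|D^kf\|\qquad(0\leq i\leq k).
\]
For large $m$ this gives \eqref{star}, and Theorem \ref{B} is proved. $\square$

\subsection{The evaluation map}

We turn to Theorem \ref{C}. From now on $\omega$ and $V$ are as in that theorem, and $C$ denotes constants depending only on $k$ and $\omega$. We write $e_i$ for the unit vectors of $\ell_2$, $\partial_i$ for the derivative along $e_i$, and $y_i$ for the $i$-th coordinate function.

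Let $\cF$ be the Banach space of $\phi\in C^k(V,\R)$ with finite norm
\[
\|\phi\|_\cF=\max\Big\{\|\phi\|_{k,V},\ \sup_{y\neq y'}\frac{\|D^k\phi(y)-D^k\phi(y')\|}{\omega(\|y-y'\|)}\Big\}.
\]
We have $\|\phi\psi\|_\cF\leq C\|\phi\|_\cF\|\psi\|_\cF$ and $\|\phi\|_\cF\leq C\|\phi\|_{k+1,V}$. For finite sums, Leibniz' rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{squares}
\Big\|\sum_iy_i^2\phi_i\Big\|_{k+1,V}\leq C\max_i\|\phi_i\|_{k+1,V}.
\end{equation}

As in the theory of Lipschitz-free spaces, define $f:V\to\cF^*$ by $\la f(x),\phi\ra=\phi(x)$. Taylor's formula holds uniformly on the unit ball of $\cF$. So $f$ is $C^k$ with $\la D^jf(x),\phi\ra=D^j\phi(x)$, we have $\|f\|_{k,V}\leq1$, and $D^kf$ has modulus $\omega$. Let $Y$ be the closed linear span of $f(V)$, which is separable.

Suppose that the conclusion of Theorem \ref{C} fails for this $f$. Theorem \ref{B} applies to $C^{k+1}$ maps, so there is a $C^\infty$ map $g:V\to Y$ with
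\[
\|g-f\|_{k,V}\leq\eps_0 ,
\]
where $\eps_0\leq1$ depends only on $k$ and $\omega$ and is fixed below. Take a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
\[
\tau(x,\phi)=\lim_{i\to\mathcal U}\la\partial_ig(x),y_i\phi\ra .
\]
The expressions under the limit are linear in $\phi$, bounded by $C\|\phi\|_\cF$, and $C\|\phi\|_\cF$-Lipschitz in $x$, because $k\geq2$. So $\tau$ has the same properties, and the limit is uniform on compact subsets of $V\times\cF$. By \eqref{squares}, $\sum_i|\la g(x),y_i^2\phi\ra|<\infty$. Hence also $\la g(x),y_i^2\phi\ra\to0$ uniformly on compact sets. Finally $\partial_i(y_i\phi)(x)\to\phi(x)$, so
\begin{equation}\label{close}
|\tau(x,\phi)-\phi(x)|\leq C\eps_0\|\phi\|_\cF .
\end{equation}

\medskip

Let $A\geq1$ and $c,r>0$. An \emph{$(A,c,r)$-block}, with \emph{centre} $x$ and \emph{mesh} $\eta>0$, consists of the following data.
\begin{enumerate}
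\item A point $x$ with $\|x\|+2r\leq1/2$, a finite set $S\subset\mathbb N$ with $|S|\eta^2\leq r^2$, and the random vector $\theta=\sum_{i\in S}\theta_ie_i$, uniformly distributed on the cube $[-\eta,\eta]^S$.
\item Functions $B_\theta=Z_\theta^{k+1}R_\theta$ on $V$. Here $Z_\theta=\sum_{i\in S}\kappa_i\theta_iy_i$ with constants $|\kappa_i|\leq1$, the map $\theta\mapsto R_\theta$ is $C^1$ for the norm $\|\cdot\|_{k+1,V}$, and
\[
\|R_\theta\|_{k+1,V}\leq A,\qquad \frac{\partial R_\theta}{\partial\theta_i}=y_iR_{\theta,i},\qquad\|R_{\theta,i}\|_{k+1,V}\leq A .
\]
\end{enumerate}
These data are required to satisfy
\begin{equation}\label{block}
|\E\,\tau(x+\theta,B_\theta)|\geq c .
\end{equation}

For example, take $x=0$, $r=1/4$, $|S|\eta^2=r^2$, $\kappa_i=1$ and $R_\theta=1$. Then $\|B_\theta\|_\cF\leq C$ and $\E B_\theta(\theta)=\E\|\theta\|^{2k+2}\geq48^{-k-1}$. By \eqref{close} we can fix $\eps_0$ so that \eqref{block} holds with $c=c_1:=48^{-k-1}/2$. Thus there are $(1,c_1,1/4)$-blocks of arbitrarily small mesh.

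The next lemma says that a test function may be integrated $m$ times, in new variables, when it is averaged against a block.

\begin{lemma}\label{parts}
Consider an $(A,c,r)$-block of mesh $\eta$, and let $0\leq m\leq k+1$. Let $G$ be a smooth $\cF^*$-valued map near the cube, whose derivatives of orders $0,\dots,m$ are bounded by $M$ on the cube. Let $\Theta(y,u)$ be a smooth function on $V\times\R^m$, with each derivative bounded on $V\times[-1,1]^m$, and put
\begin{align*}
\phi(y)&=\partial_{u_1}\cdots\partial_{u_m}\Theta(y,0),\\
\mathcal N(\Theta)&=\sup_{\|z_1\|,\dots,\|z_m\|\leq1}\big\|\Theta\big(\cdot,\la z_1,\cdot\ra,\dots,\la z_m,\cdot\ra\big)\big\|_\cF .
\end{align*}
Then
\[
|\E\la G(\theta),B_\theta\phi\ra|\leq M\big(CA\,\mathcal N(\Theta)+C'\eta\big),
\]
where $C'$ depends only on $k,\omega,A$ and the bounds for $\Theta$ and its derivatives.
\end{lemma}

\noindent\textbf{Proof.} The implied constants below have the same dependence as $C'$. Put $w_i=(1-\theta_i^2/\eta^2)/2$. Then $\E w_i=1/3$, and integration by parts gives Stein's identity for the uniform law,
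\begin{equation}\label{stein}
\E[\theta_ih(\theta)]=\eta^2\,\E[w_i\,\partial_ih(\theta)].
\end{equation}
For $J=(j_1,\dots,j_n)\in S^n$ let $\kappa_J,w_J,y_J,\partial_J$ denote the corresponding products, and set
\[
I_n=\eta^{2n}\sum_{J\in S^n}\kappa_J\,\E\big[w_J\la\partial_JG(\theta),\,y_JZ_\theta^{k+1-n}R_\theta\phi\ra\big].
\]
We must estimate $I_0$. Note that $\eta^{2n}|S|^n\leq1$.

For $n<m$, write one factor $Z_\theta$ as $\sum_i\kappa_i\theta_iy_i$ and apply \eqref{stein}. The terms in which the derivative falls on $G$ add up to $I_{n+1}$. Those in which it falls on $w_J$ contribute $O(M\eta)$, since $\sum_i|\partial_iw_J|\leq n/\eta$. The derivative of $Z_\theta^{k-n}R_\theta$ in $\theta_i$ is $y_i$ times a function of $\|\cdot\|_{k+1,V}$-norm at most $CA$. Summing first over $i$ and using \eqref{squares}, we see that the remaining terms contribute $O(M\eta^2)$. Hence $I_0=I_m+O(M\eta)$.

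Let $\theta^1,\dots,\theta^m$ be independent copies of $\theta$, with weights $w^a_i$ and expectation $\E'$. Put $u(y)=(\la\theta^a,y\ra)_{a\leq m}$ and $\Theta_*=\partial_{u_1}\cdots\partial_{u_m}\Theta$. By \eqref{stein},
\begin{equation}\label{ridge}
3^m\E'\big[\theta^1_{j_1}\cdots\theta^m_{j_m}\Theta(y,u(y))\big]=\eta^{2m}y_J\big(\phi(y)+\epsilon_J(y)\big),
\end{equation}
where
\[
\epsilon_J(y)=3^m\E'\big[w^1_{j_1}\cdots w^m_{j_m}\big(\Theta_*(y,u(y))-\Theta_*(y,0)\big)\big].
\]
Differentiate $\epsilon_J$ at most $k+1$ times, in fixed unit directions. Each resulting term under $\E'$ either contains a factor $\la\theta^a,h\ra$, with $h$ one of these directions, or is $O(|u(y)|)$. Since $\E'|\la\theta^a,h\ra|\leq\eta\|h\|$ for every $h$, we get $\|\epsilon_J\|_{k+1,V}=O(\eta)$.

Let $\Lambda_\theta$ be the $m$-linear map on $\R^S$ with $\Lambda_\theta(e_{j_1},\dots,e_{j_m})=\kappa_Jw_J\partial_JG(\theta)$. It is $D^mG(\theta)$ composed with a diagonal contraction, so $\|\Lambda_\theta\|\leq M$. By \eqref{ridge},
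\[
I_m=3^m\,\E\E'\big\la\Lambda_\theta(\theta^1,\dots,\theta^m),\,Z_\theta^{k+1-m}R_\theta\,\Theta(\cdot,u(\cdot))\big\ra+O(M\eta).
\]
The main term is at most $CAM\mathcal N(\Theta)$ in absolute value. $\square$

\subsection{The functions $F$, $F_1$ and $F_2$}

Put $\rho_l=2^{-l}$ and, for $L\in\mathbb N$,
\[
\Omega_L=\sum_{l=1}^L\omega(\rho_l^2),\qquad\alpha_l=\omega(\rho_l^2)/\Omega_L .
\]
The hypothesis on $\omega$ says that $\Omega_L\to\infty$. On $\R^L$ define
\[
F(p)=\sum_{l=1}^L\alpha_l\rho_l\,p_l\,\chi\Big(\rho_l^{-2}\sum_{j\leq l}p_j^2\Big),
\]
and
\[
F_1=\sum_l\rho_l^{-1}\frac{\partial F}{\partial p_l},\qquad
F_2=\sum_l\rho_l^{-2}p_l\frac{\partial F}{\partial p_l}.
\]
Since $\sum\alpha_l=1$, we have $F_1=1$ near $0$. In contrast, $F$ and $F_2$ are small in the sense of Lemma \ref{parts}.

\begin{lemma}\label{small}
Let $p:\ell_2\to\R^L$ be linear, with $\sum_lp_l(y)^2\leq3\|y\|^2$. Then $\phi=F\circ p$ arises as in Lemma \ref{parts} with $m=k-2$, and $\phi=F_2\circ p$ arises with $m=k$, from functions $\Theta$ with $\mathcal N(\Theta)\leq C/\Omega_L$. The bounds for $\Theta$ and its derivatives depend only on $k,\omega,L$.
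\end{lemma}

\noindent\textbf{Proof.} For $\zeta=(s,u)$ in the Euclidean space $\R^l\times\R^m$ define, in the two cases respectively,
\begin{align*}
h_l(\zeta)&=s_l\,u_1\cdots u_{k-2}\,\chi(|\zeta|^2),\\
h_l(\zeta)&=s_l\,u_1\cdots u_k\Big(\chi(|\zeta|^2)+2\chi'(|\zeta|^2)\sum_{j\leq l}4^{j-l}s_j^2\Big).
\end{align*}
Put
\[
\Theta(y,u)=\sum_{l=1}^L\alpha_l\rho_l^k\,h_l\big((p_1(y),\dots,p_l(y),u)/\rho_l\big).
\]
Direct differentiation shows that $\partial_{u_1}\cdots\partial_{u_m}\Theta(y,0)$ equals $F(p(y))$ in the first case and $F_2(p(y))$ in the second.

The functions $h_l$ vanish for $|\zeta|\geq2$, and their derivatives up to order $k+1$ are bounded independently of $l$. Near $0$ they are homogeneous polynomials of degree $k-1$ or $k+1$. So $D^kh_l(0)=0$, and $\|D^kh_l(\zeta)\|\leq C|\zeta|$.

Fix $z_1,\dots,z_m$ of norm at most $1$, and put
\[
T_ly=(p_1(y),\dots,p_l(y),\la z_1,y\ra,\dots,\la z_m,y\ra),\qquad H_l(y)=\rho_l^kh_l(T_ly/\rho_l).
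\]
Then $\|T_l\|^2\leq3+k$, so $\|D^jH_l\|\leq C\rho_l^{k-j}$ for $j\leq k+1$. For fixed $y$, the numbers $|T_ly|/\rho_l$ at least double from each $l$ to the next. Those which are at most $2$ therefore have sum at most $4$, and
\[
\sum_l\|D^kH_l(y)\|\leq C .
\]
It follows that $H=\sum_l\omega(\rho_l^2)H_l$ has $\|H\|_{k,V}\leq C$. If $\|y-y'\|=t$, we separate the terms with $\rho_l\leq t$ from the others and get
\begin{align*}
\|D^kH(y)-D^kH(y')\|&\leq C\omega(t)+C\sum_{\rho_l>t}\omega(\rho_l^2)\frac t{\rho_l}\\
&\leq C\omega(t)+C\omega(t)\sum_{\rho_l>t}\Big(\frac t{\rho_l}+\rho_l\Big)\leq C\omega(t).
\end{align*}
Here we used $\omega(\rho_l^2)\leq(1+\rho_l^2/t)\omega(t)$. Thus $\|H\|_\cF\leq C$, which means that $\mathcal N(\Theta)\leq C/\Omega_L$. $\square$

\subsection{Showing that $g$ cannot exist}

We first show that every sufficiently fine block gives rise to new ones.

\begin{lemma}\label{step}
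For every $(A,c,r)$ there are $\eta_0>0$ and $(A',c',r')$, with $r'\leq r/2$, having the following property. If there is an $(A,c,r)$-block with centre $x$ and mesh at most $\eta_0$, then there are $(A',c',r')$-blocks of arbitrarily small mesh whose centres are within $r$ of $x$.
\end{lemma}

\noindent\textbf{Proof.} Given a block of mesh $\eta$, define for $\|v\|<r$
\[
\la\Gamma(v),\phi\ra=\E\la g(x+\theta+v),B_\theta\phi\ra,\qquad
\bar\tau(v,\phi)=\E\,\tau(x+\theta+v,B_\theta\phi).
\]
The map $\Gamma$ and its first two derivatives are bounded by $CA$. Along $\mathcal U$, and uniformly on compact sets of pairs $(v,\phi)$, we have
\begin{equation}\label{tails}
\la\partial_i\Gamma(v),y_i\phi\ra\to\bar\tau(v,\phi),\qquad\la\Gamma(v),y_i^2\phi\ra\to0 .
\end{equation}
Also $|\bar\tau(0,1)|\geq c$, and $\bar\tau(\cdot,1)$ is $CA$-Lipschitz. Choose $r'\leq r/2$, depending only on $(A,c,r)$, so that
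\begin{equation}\label{osc}
|\bar\tau(v,1)-\bar\tau(0,1)|\leq c/4\qquad(\|v\|\leq r'),
\end{equation}
and put $\beta=c\,r'^2/60$.

Let $p$ be as in Lemma \ref{small}, $\|v\|\leq r'$ and $i\in\mathbb N$. Apply Lemma \ref{parts} to $g(x+\theta+v)$ with $m=k-2$ and $m=k$, and to $\partial_i^2g(x+\theta+v)$ with $m=k-2$. Only derivatives of $g$ of order at most $k$ occur, so $M=2$ is allowed. The resulting bounds are $CA/\Omega_L+2C'\eta$. We can thus choose first $L$ and then $\eta_0$, depending only on $(A,c,r)$, so that for $\eta\leq\eta_0$
\begin{equation}\label{three}
|\la\Gamma(v),F\circ p\ra|,\quad|\la\Gamma(v),F_2\circ p\ra|,\quad|\la\partial_i^2\Gamma(v),F\circ p\ra|\ \leq\ \beta .
\end{equation}

We now move $v$ along a random walk which uses a new coordinate at each step. Let $N$ be so large that $\sigma=r'/\sqrt N<\rho_L$. Let $\xi_1,\dots,\xi_N$ be independent and uniform on $[-\sigma,\sigma]$. For deterministic indices $i_1<\dots<i_N$, chosen below, and $0\leq n\leq N$, put
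\[
v_n=\sum_{s\leq n}\xi_se_{i_s},\qquad
p^n_l=\frac1{\rho_l}\sum_{s\leq n}\Big(1-\frac{\sigma^2}{\rho_l^2}\Big)^{n-s}\xi_s\,y_{i_s}.
\]
Regarding these functionals as vectors of $\ell_2$, we have for $j\leq l$
\[
0\leq\la p^n_j,p^n_l\ra\leq\frac{\sigma^2}{\rho_j\rho_l}\sum_{s\geq0}\Big(1-\frac{\sigma^2}{\rho_l^2}\Big)^s=2^{j-l}.
\]
Their Gram matrix therefore has norm at most $3$, and \eqref{three} applies to $p=p^n$ for every value of the $\xi_s$.

Fix $n<N$ and $\xi_1,\dots,\xi_n$, and abbreviate $v=v_n$, $p=p^n$, $\xi=\xi_{n+1}$, $i=i_{n+1}$. Since $p_l^{n+1}=p_l-\sigma^2\rho_l^{-2}p_l+\xi\rho_l^{-1}y_i$, Taylor's formula gives, in $\cF$,
\[
F\circ p^{n+1}=F\circ p+\xi y_i\,F_1\circ p-\sigma^2F_2\circ p+\tfrac12\xi^2y_i^2\,F_3\circ p+O(\sigma^3),
\]
where $F_3=\sum_l\rho_l^{-1}\partial F_1/\partial p_l$. Here and below the implied constants depend only on $k,\omega,A,L$. Pair this expansion with $\Gamma(v+\xi e_i)$ and average over $\xi$. By \eqref{three}, the first term gives $\la\Gamma(v),F\circ p\ra$ with an error of at most $\sigma^2\beta$, and the third term is at most $\sigma^2\beta$ in absolute value. The other terms give
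\[
\frac{\sigma^2}3\la\partial_i\Gamma(v),y_i\,F_1\circ p\ra+\frac{\sigma^2}6\la\Gamma(v),y_i^2\,F_3\circ p\ra+O(\sigma^3).
\]
Once $i_1,\dots,i_n$ are fixed, $v$, $F_1\circ p$ and $F_3\circ p$ range over compact sets. By \eqref{tails} we can choose $i_{n+1}$, larger than the previous indices, so that the two displayed terms add up to $\frac{\sigma^2}3\bar\tau(v,F_1\circ p)$ within $\sigma^2\beta$, for all $\xi_1,\dots,\xi_n$.

Put $a_n=\E\la\Gamma(v_n),F\circ p^n\ra$. For all sufficiently large $N$ we have shown that
\[
\Big|a_{n+1}-a_n-\frac{\sigma^2}3\,\E\,\bar\tau(v_n,F_1\circ p^n)\Big|\leq4\sigma^2\beta\qquad(0\leq n<N).
\]
Now $a_0=0$, $|a_N|\leq\beta$ and $N\sigma^2=r'^2\leq1$. Summing, we obtain
\[
\Big|\frac1N\sum_{n<N}\E\,\bar\tau(v_n,F_1\circ p^n)\Big|\leq\frac{15\beta}{r'^2}=\frac c4 .
\]
Together with \eqref{osc} and $|\bar\tau(0,1)|\geq c$, this yields an $n$ with
\[
|\E\,\bar\tau(v_n,(1-F_1)\circ p^n)|\geq c/2 .
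\]

Since $1-F_1$ vanishes near $0$, we have $n\geq1$, and $1-F_1=\sum_lp_l^{k+1}b_l$ with the smooth functions $b_l=p_l^{k+1}(1-F_1)/\sum_jp_j^{2k+2}$ on $\R^L$. By Fubini's theorem there are an index $l$ and a value of $\theta$ such that
\[
\Big|\E_\xi\,\tau\big(x+\theta+v_n,\ (p_l^n)^{k+1}\,(b_l\circ p^n)\,B_\theta\big)\Big|\geq c':=\frac c{2L}.
\]
This is \eqref{block} for the centre $x'=x+\theta$, the random vector $v_n$ of mesh $\sigma$, and
\[
Z'=\rho_lp_l^n,\qquad R'=\rho_l^{-k-1}(b_l\circ p^n)B_\theta .
\]
We have $\|x'\|+2r'\leq\|x\|+2r\leq1/2$ and $n\sigma^2\leq r'^2$. The functional $Z'$ has the required form. The derivative of $p_j^n$ in $\xi_s$ is $y_{i_s}$ times a constant between $0$ and $2^L$. So $R'$ satisfies the conditions in (2) with a constant $A'$ depending only on $k,\omega,A,L$. As $N$ is arbitrarily large, the lemma follows. $\square$

\medskip

We can now finish the proof of Theorem \ref{C}. Starting from $(A_1,c_1,r_1)=(1,c_1,1/4)$, Lemma \ref{step} defines triples $(A_n,c_n,r_n)$ with $r_{n+1}\leq r_n/2$.

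Consider an $(A_n,c_n,r_n)$-block with centre $x$ and mesh $\eta$. Let $M$ be the maximum of $\|D^jg(x+\theta)\|$ over $j\leq k+2$ and $\theta$ in the cube. For $0<s\leq1$ apply Lemma \ref{parts} with $m=k+1$, $G(\theta)=\partial_ig(x+\theta)$ and
\[
\Theta(y,u)=y_i\prod_{a=1}^{k+1}s\sin(u_a/s),
\]
so that $\phi=y_i$. After the substitution $u_a=\la z_a,y\ra$, the $j$-th derivative of $\Theta$ is at most $Cs^{k+1-j}$ for $j\leq k+1$. Since $\min\{s,t\}\leq s\,\omega(t)/\omega(s)$, this gives $\mathcal N(\Theta)\leq Cs/\omega(s)$. All bounds are uniform in $i$. Passing to the limit along $\mathcal U$, we find
\[
c_n\leq M\Big(CA_n\frac s{\omega(s)}+C'(A_n,s)\,\eta\Big).
\]
We have $s/\omega(s)\to0$ as $s\to0$, because $\omega(s)/s$ is nonincreasing and not integrable. Choosing first $s$ and then $\eta_n$, we see that $M\geq n$ for every $(A_n,c_n,r_n)$-block of mesh at most $\eta_n$. We may also assume that $\eta_n$ is at most the number $\eta_0$ attached to this triple by Lemma \ref{step}.

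By Lemma \ref{step} and induction, there are $(A_n,c_n,r_n)$-blocks of mesh at most $\eta_n$ whose centres satisfy $\|x_{n+1}-x_n\|\leq r_n$. The centres converge to a point $x_\infty$ with $\|x_\infty\|\leq1/2$. Since $r_n\to0$, the function $\max_{j\leq k+2}\|D^jg\|$ is unbounded in every neighbourhood of $x_\infty$. This contradicts $g\in C^\infty(V,Y)$, and Theorem \ref{C} is proved. $\square$

\end{document}
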